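\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{CA}{Cluster Axiom}
\newtheorem*{UT}{Uniqueness Theorem}
\newtheorem*{NT}{Non-uniqueness Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\K{\mathcal K}\def\cN{\mathcal N}\def\cT{\mathcal T}\def\cF{\mathcal F}\def\cU{\mathcal U}
\def\x{\times}\def\but{\setminus}\def\phi{\varphi}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\supp}{supp}

\begin{document}

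\title{Axiomatic homology of compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor characterized the Steenrod homology of metrizable compacta by the Eilenberg--Steenrod axioms, map excision
and the cluster axiom.
We show that these axioms, with clusters of arbitrary families, characterize it on compact Hausdorff pairs of
weight at most $\aleph_\omega$.
They characterize it on all compact Hausdorff pairs if the constructible universe has no inaccessible cardinal,
and they fail to do so if there is a greatly Mahlo cardinal.
Thus the extension of Milnor's theorem to all compact Hausdorff spaces is independent of ZFC, provided that
a greatly Mahlo cardinal is consistent.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study whether Milnor's axioms for Steenrod homology \cite{Mi} still determine the theory when
metrizability is dropped.
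All compact and locally compact spaces are Hausdorff.
Besides the Eilenberg--Steenrod axioms and map excision (invariance under relative homeomorphisms), Milnor's list
contains one axiom, which for general compact spaces reads as follows.

\begin{CA} For every family of pointed compact spaces $X_i$, the retractions of their cluster $\bigvee_i X_i$ onto
the $X_i$ induce an isomorphism $h_n(\bigvee_i X_i,\,pt)\simeq\prod_i h_n(X_i,pt)$.
\end{CA}

Here the cluster is the set of points of $\prod_i X_i$ that have at most one coordinate different from
the basepoint.

\begin{UT} Steenrod homology is the only ordinary homology theory with given coefficients that satisfies map
excision and the Cluster Axiom

(a) on the category of compact pairs of weight at most $\aleph_\omega$;

(b) on the category of all compact pairs, provided that G\"odel's constructible universe $\mathbf L$ has no
inaccessible cardinal.
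\end{UT}

This is proved in \S\ref{uniq}, together with a comparison theorem for extraordinary theories.
The hypothesis of (b) is consistent with ZFC if ZFC is consistent.
Some hypothesis of this kind is needed:

\begin{NT} Suppose that there is a greatly Mahlo cardinal (for instance, a weakly compact one).
Then for every abelian group $G$ there is an ordinary homology theory with coefficients $G$ on the category of all
compact pairs which satisfies map excision and the Cluster Axiom and is not isomorphic to Steenrod homology.
\end{NT}

The new theory is constructed in \S\ref{nonuniq}.
It differs from Steenrod homology already on a linearly ordered continuum.
Since weakly compact cardinals remain weakly compact in $\mathbf L$, even the axiom of constructibility does not
decide the uniqueness problem, if such cardinals are consistent.

The known characterizations of Steenrod homology on compact Hausdorff pairs all assume something about \v Cech
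cohomology or about uncountable inverse limits other than clusters (see \S\ref{earlier}).
The Uniqueness Theorem derives such properties from the Cluster Axiom.
As far as we know, this is new already for spaces of weight $\aleph_1$.
The difficulty is that Milnor's proof rests on the mapping telescope of an inverse sequence.
The telescope of an uncountable chain lies over a long segment, which is not contractible, and over a long ray,
which is not paracompact.
We handle both obstacles by writing the order of a cardinal as a short increasing union of tree orders.

\section{Background}

\subsection{Milnor's axioms}

Let $\K$ be the category of compact pairs, and let $\K_\kappa$, for an infinite cardinal $\kappa$, be its full
subcategory of pairs of weight $\le\kappa$.
A {\it Milnor theory} on either category is a $\Z$-graded homology theory $(h,\partial)$ satisfying the exactness
and homotopy axioms \cite{ES} along with
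\begin{itemize}
\item (map excision) a map $(X,A)\to(Y,B)$ that sends $X\but A$ homeomorphically onto $Y\but B$ induces
isomorphisms;
\item the Cluster Axiom (on $\K_\kappa$, for families with at most $\kappa$ members).
\end{itemize}
It is {\it ordinary}, with coefficients $h_0(pt)$, if $h_n(pt)=0$ for $n\ne0$.
A {\it morphism} of theories is a natural transformation commuting with $\partial$.

For a locally compact $U$ we put $h(U)=h(U^+,\infty)$, where $U^+$ is the one-point compactification.
By map excision, $h(X,A)\simeq h(X\but A)$.
The axioms say that properly homotopic maps induce the same homomorphism, that a closed subset $A\subset U$ gives
a natural exact sequence
\[\dots\to h_n(A)\to h_n(U)\to h_n(U\but A)\xrightarrow{\partial}h_{n-1}(A)\to\dots,\]
and that $h(\bigsqcup_i U_i)\simeq\prod_i h(U_i)$.

Steenrod homology $H(-;G)$ is an ordinary theory on $\K$, and it is related to integral \v Cech cohomology by
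a natural exact sequence
\begin{equation}\label{uct}
0\to\Ext\big(\check H^{n+1}(X,A),G\big)\to H_n(X,A;G)\to\Hom\big(\check H^n(X,A),G\big)\to0
\end{equation}
\cite[Theorem 5 and Lemma 5]{Mi}.
It follows from \eqref{uct} that it is a Milnor theory.

\subsection{Earlier uniqueness theorems}\label{earlier}

Milnor proved that on $\K_{\aleph_0}$, that is, on metrizable pairs, every ordinary Milnor theory is Steenrod
homology \cite[Theorem 3]{Mi}.
He constructed the theory on all of $\K$, but did not prove uniqueness there.

Berikashvili \cite{Ber} found several characterizations on $\K$.
One postulates \eqref{uct}.
Others combine map excision and an axiom on inverse limits of wedges of spheres with a further requirement, such
as invariance under maps that induce isomorphisms in \v Cech cohomology in a range of degrees, or
a Vietoris--Begle property.
A variant with the Cluster Axiom requires the theory to vanish on \v Cech acyclic pairs.
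Inasaridze and Mdzinarishvili postulate a $\lim^1$ sequence for arbitrary inverse systems of polyhedra, and
Inasaridze postulates continuity for divisible coefficients.
These systems are surveyed in \cite{BM} and \cite[\S2.4]{Me}.

Our starting point was Melikhov's paper \cite{Me} on Polish spaces, which argues that a useful uniqueness theorem
should rest on direct sums and products rather than on limits over uncountable directed sets.
We do not use its results.

\subsection{Set theory}\label{sets}

For undefined terms see \cite{Je2}.
Let $\mu$ be an infinite cardinal that is regular or satisfies Jensen's principle $\square_\mu$.
Todorcevic constructed a function $\rho\colon[\mu^+]^2\to\cf\mu$ such that for $\alpha<\beta<\gamma<\mu^+$ and
$\nu<\cf\mu$,
\[\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\},\]
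and the set $\{\xi<\beta\mid\rho(\xi,\beta)\le\nu\}$ has cardinality $<\mu$
(\cite[\S\S7.3, 9.1]{To}; see also \cite[Lemma 3.15]{LR}).

Write $\eta\prec_\nu\xi$ if $\eta<\xi$ and $\rho(\eta,\xi)\le\nu$.
The two inequalities say that $\prec_\nu$ is a {\it tree order}: it is transitive, and the predecessors of each
$\xi$ form a chain.
The order type $\Ht\xi$ of this chain is less than $\mu$.
The orders $\prec_\nu$ increase with $\nu$, and their union is the usual order of $\mu^+$.

We call an infinite cardinal $\kappa$ {\it tame} if there is no weakly inaccessible cardinal $\le\kappa$ and
$\square_\mu$ holds for all singular $\mu<\kappa$.
Then every uncountable regular cardinal $\le\kappa$ is a successor $\mu^+$ carrying tree orders as above.
Clearly, $\aleph_\omega$ is tame.
If $\mathbf L$ has no inaccessible cardinal, then all infinite cardinals are tame.
Indeed, in this case there are no weakly inaccessible cardinals and $0^\sharp$ does not exist.
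By Jensen's covering theorem $\mathbf L$ then computes successors of singular cardinals correctly, so its square
sequences witness $\square_\mu$.

An inaccessible cardinal $\lambda$ is {\it greatly Mahlo} \cite{BTW} if it carries a proper normal
$\lambda$-complete filter $\cF$ that contains all clubs and the set of inaccessible cardinals below $\lambda$, and
is closed under the operation
\[\Tr(S)=\{\delta<\lambda\mid\cf\delta>\omega\text{ and }S\cap\delta\text{ is stationary in }\delta\}.\]
Every weakly compact cardinal is greatly Mahlo.

\section{Long segments}

In this section all spaces have weight $\le\kappa$, all ordinals have cardinality $\le\kappa$, and
$\phi\colon h\to h'$ is a morphism of Milnor theories on $\K_\kappa$.
A locally compact space $U$ is {\it good} if $\phi\colon h(U)\to h'(U)$ is an isomorphism.
It is {\it null} if every Milnor theory on $\K_\kappa$ vanishes on it.

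Disjoint unions of good spaces are good.
If $A$ is closed in $U$ and two of $A$, $U$, $U\but A$ are good, then so is the third.
Since $[0,1)\x U$ is null, $(0,1)\x U$ is good whenever $U$ is.

\subsection{Long homotopies}

Let $I=[0,1]$.
For an ordinal $\gamma$, the {\it long segment} $L_\gamma$ is the closed subset
\[L_\gamma=\{s\in I^\gamma\mid\text{if }\eta<\xi\text{ and }s_\xi>0,\text{ then }s_\eta=1\}\]
of the Tychonoff cube.
It is an inverse limit of arcs, and so it is \v Cech acyclic.
We identify each ordinal $\alpha\le\gamma$ with the characteristic function of $[0,\alpha)$.
Then the ordinal space $[0,\gamma]$ is closed in $L_\gamma$, and its complement is the disjoint union of the open
arcs $J_\xi=\{s\mid 0<s_\xi<1\}$, $\xi<\gamma$.

We call $\gamma$ {\it short} if $(L_\gamma\but\{0\})\x U$ is null for every locally compact $U$.
In this case the projection $L_\gamma\x U\to U$ induces isomorphisms, so proper homotopies parametrized by
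$L_\gamma$ may be used like ordinary ones.
Since $L_\omega$ is an arc, $\omega$ is short.

\begin{example} The Cluster Axiom for countable families alone is too weak for uniqueness on $\K$.
Let $h(X,A)=\colim H(K,\,K\cap A;\,\Z)$ over all compact $K\subset X$ of cardinality $<\beth_{\omega_1}$.
Closures and countable unions of sets of such cardinality again have such cardinality.
The first fact gives map excision, and the second gives the Cluster Axiom for countable families.
If $\lambda>\beth_{\omega_1}$ is regular, then the endpoint $\lambda$ is isolated in every such
$K\subset L_\lambda$ that contains it.
Hence $h_0(L_\lambda,\{0\})\ne0$.
\end{example}

\subsection{Telescopes and retractions}

\begin{lemma}\label{telescope}
Let $\gamma$ be short, and let $U_\xi$, $\xi<\gamma$, be an increasing chain of good open subsets of $U$.
Then
\[W_\gamma=\{(\alpha,x)\in[0,\gamma]\x U\mid x\in U_\xi\text{ for some }\xi<\alpha\}\]
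is good.
\end{lemma}

\begin{proof}
Let $W\subset L_\gamma\x U$ be the open set of all $(s,x)$ such that $s_\xi>0$ and $x\in U_\xi$ for some $\xi$.
Its complement $Z$ properly deformation retracts onto $\{0\}\x U$ by the long homotopy
$(s',(s,x))\mapsto(\min(s,s'),x)$, $s'\in L_\gamma$.
Hence $Z\subset L_\gamma\x U$ induces isomorphisms, and $W$ is null.
Now $W_\gamma$ is closed in $W$, and its complement $\bigsqcup_\xi J_\xi\x U_\xi$ is good.
\end{proof}

The next lemma gives a meaning to the telescoping sum $r_\gamma-r_0=\sum_{\xi<\gamma}(r_{\xi+1}-r_\xi)$.

\begin{lemma}\label{retractions}
Let $\gamma$ be a short limit ordinal, $X$ a pointed compact space, and $r_\alpha\colon X\to X$,
$\alpha\le\gamma$, pointed maps.
Suppose that $r(\alpha,x)=r_\alpha(x)$ is continuous on $[0,\gamma]\x X$, that $r_0$ is constant, that $r_\gamma$
is the identity, and that $r_\alpha r_\beta=r_\alpha$ for $\alpha\le\beta$.
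If $Y_\alpha=r_\alpha(X)\but pt$ is good for every $\alpha<\gamma$, then $Y=X\but pt$ is good.
\end{lemma}

\begin{proof}
Since $\gamma$ is short, the closed subset $[0,\gamma]\x Y$ of $L_\gamma\x Y$ gives an exact sequence
\[0\to h_{n+1}\Big(\bigsqcup_{\xi<\gamma}J_\xi\x Y\Big)\xrightarrow{\partial}h_n([0,\gamma]\x Y)\to h_n(Y)\to0,\]
whose last map is induced by the projection.
Let $i_\alpha(y)=(\alpha,y)$.
For each $a\in h_n(Y)$ there is a unique $b(a)$ with $\partial b(a)=i_{\gamma*}a-i_{0*}a$.
Regarding $r$ as a pointed map $[0,\gamma]_+\wedge X\to X$, we get $r_*\partial b(a)=a$.

Let $R$ be the self-map of $(\bigsqcup J_\xi\x Y)^+=\bigvee(J_\xi^+\wedge X)$ that equals
$\mathrm{id}\wedge r_{\xi+1}$ on the $\xi$th summand.
We claim that $r_*\partial=r_*\partial R_*$.

Let $P=[0,\gamma]\x I$.
Define $q\colon P\to L_\gamma$ by mapping $\{\xi+1\}\x I$ linearly onto the closure of $J_\xi$, and
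$\{\alpha\}\x I$ to the point $\alpha$ if $\alpha$ is not a successor.
Then $q$ is continuous, and it is a relative homeomorphism $(P,P')\to(L_\gamma,[0,\gamma])$, where
$P'=q^{-1}[0,\gamma]$.
By map excision, $r_*\partial$ is identified with $\psi_*\partial'$, where $\partial'$ is the boundary map of
the pair $(P_+\wedge X,\,P'_+\wedge X)$ and $\psi(\alpha,u,x)=r_{q(\alpha,u)}(x)$.
The self-map $\tilde R(\alpha,u,x)=(\alpha,u,r_\alpha(x))$ of this pair induces $R$ on the quotient.
Since $q(\alpha,u)\le\alpha$, we have $\psi\tilde R=\psi$ on $P'_+\wedge X$.
The claim follows from the naturality of $\partial'$.

Thus the identity of $h_n(Y)$ equals $r_*\partial R_*b$, which factors through
$h_{n+1}(\bigsqcup J_\xi\x Y_{\xi+1})$.
The same holds for $h'$, and all the maps involved commute with $\phi$.
So $\phi\colon h_n(Y)\to h'_n(Y)$ is a retract of an isomorphism, and therefore an isomorphism.
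\end{proof}

For a family of clopen subsets $V_i$, $i\in J$, of a locally compact space $V$, let
\[D_J=\{(v,f)\in V\x\{0,1\}^J\mid f\ne0,\text{ and }f_i=0\text{ whenever }v\notin V_i\}.\]

\begin{corollary}\label{free}
Suppose that all infinite cardinals $\le|J|$ are short, and that every intersection of a non-empty finite
subfamily of the $V_i$ is good.
Then $D_J$ is good.
\end{corollary}

\begin{proof}
If $J$ is finite, $D_J$ is a disjoint union of such intersections.
Otherwise we identify $J$ with a cardinal $\gamma$ and use induction on $\gamma$.
Let $\bar D=D_J\cup(V\x\{0\})$, which is closed in $V\x\{0,1\}^J$.
Replacing the coordinates $f_i$, $i\ge\alpha$, by zeros defines a proper map $[0,\gamma]\x\bar D\to\bar D$ that
preserves $V\x\{0\}$.
It induces maps $r_\alpha$ on $D_J^+=\bar D^+/(V\x\{0\})^+$ as in Lemma \ref{retractions}, with
$Y_\alpha=D_\alpha$.
\end{proof}

\section{Uniqueness theorem}\label{uniq}

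By \S\ref{sets}, the Uniqueness Theorem is a special case of the following one.

\begin{theorem}\label{main}
Let $\kappa$ be tame.

(a) A morphism of Milnor theories on $\K_\kappa$ that is an isomorphism on a point is an isomorphism.

(b) If $h$ is an ordinary Milnor theory on $\K_\kappa$, then every isomorphism $G\to h_0(pt)$ extends to
an isomorphism of theories $H(-;G)\to h$.

If all infinite cardinals are tame, then the same holds on $\K$.
\end{theorem}

\subsection{Sketch of proof}

The main step is to show that the union of a chain of good open sets of length $\lambda=\mu^+$ is good, assuming
this for shorter chains.
We use the tree orders $\prec_\nu$ twice.
First they present $L_\lambda$ as a short intersection of spaces that can be contracted along $L_\mu$.
This shows that $\lambda$ is short, and Lemma \ref{telescope} reduces the problem to a space $V$ lying over
$[0,\lambda)$.
Then they present $V$ as a short intersection of spaces that are built, by further short intersections, from those
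of Corollary \ref{free}.

This gives (a).
For (b) it remains to construct a morphism $H(-;G)\to h$.
We do so by resolving a space by zero-dimensional ones, following the idea of Berikashvili \cite{Ber}.

\subsection{Continuity}

For an infinite cardinal $\lambda\le\kappa$ consider the following assertion.
\begin{itemize}
\item[$(C_\lambda)$] For every morphism $\phi$, the union of a directed family of at most $\lambda$ good open
subsets of a locally compact space is good.
\end{itemize}
By taking complements in one member of the family, $(C_\lambda)$ implies that the intersection of a downward
directed family of at most $\lambda$ good closed subsets is good.
By considering the morphisms $h\to0$, both statements also hold for null spaces.

\begin{theorem}\label{continuity}
If $\kappa$ is tame, then $(C_\kappa)$ holds.
\end{theorem}

In the next two lemmas we assume that $\lambda=\mu^+\le\kappa$, that $(C_\mu)$ holds, and that $\lambda$ carries
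tree orders $\prec_\nu$, $\nu<\cf\mu$, as in \S\ref{sets}.

\begin{lemma}\label{short}
Every ordinal $\gamma\le\lambda$ is short.
\end{lemma}

\begin{proof}
Let $\gamma<\lambda$.
For a finite $F\subset\gamma$, let $A_F\subset I^\gamma$ be defined by imposing the condition in the definition of
$L_\gamma$ only for $\eta,\xi\in F$.
Then $A_F$ is contractible, so $(A_F\but\{0\})\x U$ is null.
Since $L_\gamma=\bigcap_F A_F$, it follows from $(C_\mu)$ that $\gamma$ is short.

Now let $A_\nu\subset I^\lambda$ be defined by imposing that condition only for $\eta\prec_\nu\xi$.
For $s\in L_\mu$ and $u\in A_\nu$ put
\[(s\cdot u)_\xi=\min(s_{\Ht\xi},u_\xi).\]
If $\eta\prec_\nu\xi$ and $(s\cdot u)_\xi>0$, then $s_{\Ht\eta}=u_\eta=1$.
So $s\cdot u\in A_\nu$, and we have contracted $A_\nu$ to $0$ along $L_\mu$.
As $\mu$ is short, $(A_\nu\but\{0\})\x U$ is null.
The sets $A_\nu$ decrease to $L_\lambda$, so $(C_\mu)$ applies again.
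\end{proof}

\begin{lemma}\label{ray}
Let $V$ be locally compact and $p\colon V\to[0,\lambda)$ continuous.
If $p^{-1}[0,\beta]$ is good for every $\beta<\lambda$, then $V$ is good.
\end{lemma}

\begin{proof}
By an {\it interval} we mean a set $[0,\beta]$ or $(\alpha,\beta]$ with $\alpha\le\beta<\lambda$.
Intervals are clopen, their preimages are good, and the intersection of two intervals is an interval.
For a family $\mathbf B$ of at most $\lambda$ intervals, let $D(\mathbf B)$ be the space $D_J$ formed from their
preimages.
It is good by Lemma \ref{short} and Corollary \ref{free}.

Fix $\nu$ and write $\prec$ for $\prec_\nu$.
Let $S\subset\lambda$ be closed under $\prec$-predecessors, and let $\tau\le\mu$.
Adjoin to $\mathbf B$ the intervals $[0,\xi]$, $\xi\in S$, and denote the new coordinates by $f_\xi$.
In the resulting space $D$, let $D(S,\tau,\mathbf B)$ be the closed subset defined by
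\[f_\eta=f_\xi\qquad\text{whenever}\qquad\xi\in S,\quad\eta\prec\xi,\quad\Ht\eta<\tau,\quad p(v)\le\eta.\]
We show by induction on $\tau$ that $D(S,\tau,\mathbf B)$ is good for all $S$ and $\mathbf B$.

For $\tau=0$ there are no equations.
For a limit $\tau$, the space is the intersection of the decreasing sets $D(S,\tau',\mathbf B)$, $\tau'<\tau$, and
$(C_\mu)$ applies.

To pass from $\tau$ to $\tau+1$, let $S'=\{\xi\in S\mid\Ht\xi\le\tau\}$.
For $\xi\in S\but S'$, let $\xi'$ be the predecessor of $\xi$ of height $\tau$.
The equations of $D(S,\tau+1,\mathbf B)$ that involve $f_\xi$ say that $f_\xi=f_\eta$ over $[0,\eta]$ for
$\eta\preceq\xi'$.
They all follow from the one with $\eta=\xi'$ together with the equations within $S'$.
Thus $f_\xi$ is determined over $[0,\xi']$ and is arbitrary over $(\xi',\xi]$.
Also, $\Ht\eta<\tau$ in every equation within $S'$.
Therefore replacing each $f_\xi$, $\xi\in S\but S'$, by zero over $[0,\xi']$ gives a homeomorphism
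\[D(S,\tau+1,\mathbf B)\cong D(S',\tau,\mathbf B'),\]
where $\mathbf B'$ consists of $\mathbf B$ and the intervals $(\xi',\xi]$.
This completes the induction.

In particular, the space $D_\nu=D(\lambda,\mu,\emptyset)$ formed from $\prec_\nu$ is good.
The $D_\nu$ decrease with $\nu$, so their intersection is good by $(C_\mu)$.
A point $(v,f)$ lies in this intersection precisely when $f_\xi=0$ for $\xi<p(v)$ and $f_\xi=1$ for $\xi\ge p(v)$.
So the intersection is the graph of a continuous map on $V$, and is homeomorphic to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
We prove $(C_\lambda)$ by induction on $\lambda\le\kappa$.
A directed set of cardinality $\lambda$ is the union of a chain, of length $\cf\lambda$, of directed subsets of
smaller cardinality (Iwamura's lemma).
So it suffices to consider the union $U$ of an increasing chain of good open sets $U_\xi$, $\xi<\lambda$, with
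$\lambda$ regular.
Either $\lambda=\omega$, or $\lambda=\mu^+$ and the two lemmas apply.

By Lemma \ref{telescope}, $W_\lambda$ is good.
It contains $\{\lambda\}\x U$ as a closed subset, so we need only show that the complement $V$ is good.
If $\lambda=\omega$, then $V\cong\bigsqcup_n U_n$.
Otherwise consider the projection $p\colon V\to[0,\lambda)$.
Each $p^{-1}[0,\beta]=W_\beta$ is good by Lemma \ref{telescope}, and so $V$ is good by Lemma \ref{ray}.
\end{proof}

The first paragraph of the proof of Lemma \ref{short} now shows that for a tame $\kappa$, all ordinals of
cardinality $\le\kappa$ are short.

\subsection{Computation of axiomatic homology}

Let $\kappa$ be tame, and let $h$ be an ordinary Milnor theory on $\K_\kappa$ with coefficients $G$.

\begin{lemma}\label{acyclic}
A map in $\K_\kappa$ that induces isomorphisms in integral \v Cech cohomology induces isomorphisms in $h$.
\end{lemma}

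\begin{proof}
After passing to quotients and to the mapping cone, we have to show that $h(X,pt)=0$ for every \v Cech acyclic
$X$.
We use induction on the weight $\lambda$ of $X$.
For metrizable $X$ this is Milnor's theorem combined with \eqref{uct}.

Otherwise embed $X$ in $I^\lambda$, and let $X_S$ be its image in $I^S$ for $S\subset\lambda$.
If $S$ is infinite, $X_S$ has at most $|S|$ reduced cohomology classes.
By the continuity of \v Cech cohomology, each of them vanishes on $X_{S\cup F}$ for some finite $F$.
Iterating this $\omega$ times, we enlarge $S$ to an $S'$ of the same cardinality with $X_{S'}$ acyclic.
Hence $\lambda$ is the union of an increasing chain of sets $S_\xi$, $\xi<\lambda$, such that
$|S_\xi|\le|\xi|+\aleph_0$ and $X_{S_\xi}$ is acyclic.
By induction, $h$ vanishes on $(X_{S_\xi}\x I^{\lambda\but S_\xi})\but pt$.
These sets decrease to $X\but pt$, and we apply Theorem \ref{continuity} to the morphism $h\to0$.
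\end{proof}

Let $C(Z)$ be the group of continuous functions from a compact space $Z$ to $\Z$.
For $a\in h_0(Z)$ and $f\in C(Z)$, the class $f_*a$ is a family of elements $a_k\in G$ indexed by the finite set
$f(Z)$.
Put $\langle a,f\rangle=\sum_k ka_k$.
This defines a natural map $h_0(Z)\to\Hom(C(Z),G)$.

\begin{lemma}\label{zero}
If $Z$ is zero-dimensional, then this map is an isomorphism, and $h_n(Z)=0$ for $n\ne0$.
\end{lemma}

\begin{proof}
We may assume that $Z\ne\emptyset$.
By N\"obeling's theorem \cite{No}, $C(Z)$ is free.
Let $f_\xi$, $\xi<\gamma$, be a basis; here $|\gamma|\le\kappa$.
Consider the map
\[(L_\gamma,\{0,\gamma\})\x Z\to\Big(\bigvee_{\xi<\gamma}\mathbb R/\Z,\ pt\Big),\qquad
(s,z)\mapsto\big(s_\xi f_\xi(z)\big)_{\xi<\gamma}.\]
The \v Cech cohomology of its domain is $C(Z)$, concentrated in degree $1$, and the generator of the $\xi$th circle
pulls back to $f_\xi$.
By Lemma \ref{acyclic}, the map induces isomorphisms in $h$.
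Since $\gamma$ is short, we get $h_n(Z)\simeq\prod_\xi h_{n+1}(\mathbb R/\Z,\,pt)$.
For $n=0$ this isomorphism is $a\mapsto(\langle a,f_\xi\rangle)_\xi$.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{main}. (a)]
Finite polyhedra are good, by induction on the number of simplices.
A closed subset $X\subset I^\kappa$ is the intersection of those sets $P\x I^{\kappa\but F}$ that contain it, where
$F$ is finite and $P\subset I^F$ is a finite union of closed boxes with rational vertices.
These sets are good and form a directed family with at most $\kappa$ members.
So $X$ is good by Theorem \ref{continuity}.
The five-lemma extends this to pairs.
\end{proof}

\begin{proof}[(b)]
Given $(X,A)$ in $\K_\kappa$, choose a surjection $Z\to X$ from a closed subset $Z$ of $\{0,1\}^\kappa$.
Let $Z_k$ be the fiber product of $k+1$ copies of $Z$ over $X$.
Let $X^m$ be obtained from $\bigsqcup_{k\le m}Z_k\x\Delta^k$ by gluing along the face maps.
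It is a compact space of weight $\le\kappa$ over $X$.
Let $Z'_k\subset Z_k$ and $A^m\subset X^m$ be the preimages of $A$.

By map excision and Lemma \ref{zero}, the homology of $(X^k,\,X^{k-1}\cup A^k)$ is concentrated in degree $k$,
where it equals
\[C_k=\Hom(C(Z_k),G)\big/\Hom(C(Z'_k),G).\]
The boundary map $C_k\to C_{k-1}$ is the alternating sum of the face maps.
This is the standard computation of the boundary of a simplex, applied to the theory $h(Z_k\x-)$.
The usual cellular argument \cite[Chapter III]{ES} now identifies $h(X^m,A^m)$ with the homology of the complex
$C_m\to\dots\to C_0$, which does not depend on $h$.
So we obtain isomorphisms $H_n(X^m,A^m;G)\simeq h_n(X^m,A^m)$.
They commute with $\partial$, with the inclusions $X^m\subset X^{m+1}$, and with maps of pairs covered by maps of
the chosen spaces $Z$.

If $F$ is the fiber of $Z$ over $x\in X$, the \v Cech cohomology of the fiber of $X^m$ over $x$ is that of
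the complex $C(F)\to C(F^2)\to\dots\to C(F^{m+1})$.
Coning off from a point of $F$ shows that its reduced cohomology vanishes in degrees $<m$.
By the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Sp} and the five-lemma, $(X^m,A^m)\to(X,A)$ induces
isomorphisms in \v Cech cohomology in degrees $<m$.
By \eqref{uct}, it induces an isomorphism on $H_n$ for $m\ge|n|+2$.
For such an $m$ define $\phi$ as the composition
\[H_n(X,A;G)\simeq H_n(X^m,A^m;G)\simeq h_n(X^m,A^m)\to h_n(X,A).\]

This does not depend on $m$ and commutes with $\partial$.
Given a map $(X,A)\to(Y,B)$ and surjections $Z\to X$ and $\tilde Z\to Y$ as above, the surjection
$Z\x_Y\tilde Z\to X$ maps to both of them.
This shows that $\phi$ is independent of $Z$ and natural.
On a point it is the given isomorphism.
By (a), $\phi$ is an isomorphism.

The morphism $\phi$ does not depend on $\kappa$, so the assertions about $\K$ follow as well.
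\end{proof}

\section{Non-uniqueness theorem}\label{nonuniq}

\begin{theorem}\label{exotic}
Let $\lambda$ be greatly Mahlo.
There is a Milnor theory $h$ on $\K$ that vanishes on all pairs of weight $<\lambda$ and has
$h_0(L_\lambda,\{0\})\ne0$.
\end{theorem}

Since $H(L_\lambda,\{0\};G)=0$ by \eqref{uct}, the theory $H(-;G)\oplus h$ proves the Non-uniqueness Theorem.

\subsection{Sketch of proof}

The segment $L_\lambda$ looks disconnected if it is tested only by compact subsets of cardinality $<\lambda$.
So we would like to take a derived inverse limit of the cochain complexes of such subsets, and then dualize.
For the Cluster Axiom this derived limit has to commute with direct sums.
We construct a substitute that does so in a forcing extension, using indiscernible ordinals.
The homology theory is then obtained in the ground model by passing to names.

The use of partition relations to make derived limits additive comes from Bergfalk and Lambie-Hanson \cite{BL} and
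Bannister, Bergfalk and Moore \cite{BBM}.
Lemma \ref{ramsey} adapts Schmerl's argument for Mahlo cardinals of finite order \cite{Sch}.
Models of set theory with automorphisms were related to Mahlo cardinals by Enayat \cite{En}.

\subsection{Generic indiscernibles}

Fix a filter $\cF$ on $\lambda$ as in \S\ref{sets}.
We consider families $\cT$ of sets $T$, each of which is an unbounded subset of an inaccessible cardinal
$\sup T<\lambda$.
Such a family is {\it large} if $\{\sup T\mid T\in\cT\}$ meets every member of $\cF$.
A family $\cT'$ {\it refines} $\cT$ if each of its members lies in a member of $\cT$.
For finite sets, $\sigma<\tau$ means that $\max\sigma<\min\tau$.

\begin{lemma}\label{ramsey}
Let $\cT$ be large.

(a) Given colorings $c_T\colon[T]^n\to\{0,1\}$, $T\in\cT$, there is a large family each of whose members is
homogeneous for some $c_T$.

(b) Given $f\colon[\lambda]^n\to\lambda$, $n\ge1$, there is a large refinement $\cT'$ such that either $f$ is
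constant on $\bigcup_{T\in\cT'}[T]^n$, or $f(\sigma)\ne f(\tau)$ whenever $\sigma<\tau$ lie in the same member of
$\cT'$.

(c) Given $g\colon\lambda\to\lambda$ and $\beta<\lambda$, there is a large refinement whose members $T$ satisfy
$\min T>\beta$ and $g(\xi)<\eta$ for all $\xi<\eta$ in $T$.
\end{lemma}

\begin{proof}[Proof. (a)]
The case $n=0$ is trivial.
Suppose that the $c_T$ color $(n+1)$-element sets, and let $\delta=\sup T$.
For $\beta<\delta$, the {\it type} over $\beta$ of an $\eta\in T\but\beta$ is the function
$\sigma\mapsto c_T(\sigma\cup\{\eta\})$ on $[T\cap\beta]^n$.
There are fewer than $\delta$ types over $\beta$.
So there is a club $E_T\subset\delta$ such that for $\beta<\gamma\in E_T$, every type over $\beta$ that occurs in
$T\but\beta$ occurs in $T\cap[\beta,\gamma)$.

Let $\gamma\in E_T$ be inaccessible, and pick an $\eta\in T\but\gamma$.
Choose recursively $x_i\in T\cap[\beta_i,\gamma)$, $i<\gamma$, with the same type as $\eta$ over
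$\beta_i=\sup_{k<i}(x_k+1)$.
The set $T'=\{x_i\mid i<\gamma\}$ is unbounded in $\gamma$, and on $[T']^{n+1}$ the coloring $c_T$ does not depend
on the largest element.
So it reduces to a coloring of $[T']^n$.

These sets $T'$ form a large family.
Indeed, let $S\in\cF$ consist of inaccessible cardinals.
Then $\sup T\in\Tr(S)$ for some $T\in\cT$, so $S$ meets $E_T$.
It remains to apply the induction hypothesis.
\end{proof}

\begin{proof}[(b)]
Color a $2n$-element set $\sigma\cup\tau$, where $\sigma<\tau$ and $|\sigma|=n$, according to whether
$f(\sigma)=f(\tau)$.
By (a), there is a large refinement whose members are homogeneous of the same color.
If this color means inequality, we are done.
Otherwise $f$ takes a single value $v_T$ on each $[T]^n$.
Keep only those $T$ for which $\sup T$ is closed under $f$, and only one $T$ for each supremum.
Then $v_T<\sup T$, and by normality $v_T$ is constant on a large subfamily.
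\end{proof}

\begin{proof}[(c)]
Keep those $T$ for which $\sup T$ exceeds $\beta$ and is closed under $g$, and thin them out using the regularity
of $\sup T$.
\end{proof}

Let $\theta=(2^\lambda)^+$.
The set $H_\theta$ of sets hereditarily of cardinality $<\theta$ contains a copy of every compact space of weight
$\le\lambda$.
Let $\cN$ be the set of elementary submodels $N\prec H_\theta$ of cardinality $\lambda$ that include $\lambda+1$
and are closed under sequences of length $<\lambda$.
Since $\lambda$ is inaccessible, any $\lambda$ elements of $H_\theta$ lie in a common $N\in\cN$.
Consequently, if a cofinal subset of $(\cN,\subset)$ is split into at most $\lambda$ pieces, then one of the pieces
is cofinal.
Write each $N\in\cN$ as an increasing union of elementary submodels $N_\xi$, $\xi<\lambda$, of cardinality
$<\lambda$.

A {\it condition} $p$ assigns a large family $\cT_N$ to each $N$ in some cofinal subset of $\cN$.
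A condition is strengthened by shrinking this subset and refining the families.
Let $\mathbf G$ be a generic filter of conditions over the ground model $\mathbf V$.

For a finite $S\subset\Q$, let $\Omega_S$ be the set of pairs $(N,e)$, where $N\in\cN$ and $e\colon S\to\lambda$ is
strictly increasing.
A condition $p$ determines the set of those $(N,e)$ for which $\cT_N$ is defined and $e(S)$ lies in one of its
members.
For $p\in\mathbf G$ these sets generate a filter $\cU_S$ of subsets of $\Omega_S$ belonging to $\mathbf V$.

Let $f\colon\Omega_S\to\lambda$ lie in $\mathbf V$.
We can strengthen any condition by applying Lemma \ref{ramsey}(b) for each $N$ and then stabilizing the outcome,
including the constant value, on a cofinal set of $N$'s.
By genericity, either $f$ is constant on a member of $\cU_S$, or $S\ne\emptyset$ and some $p\in\mathbf G$
satisfies the second alternative of Lemma \ref{ramsey}(b) for all its $N$.
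The latter is impossible if $f$ is bounded in $\lambda$, since a large family has members of arbitrarily large
cardinality $<\lambda$.
In particular, $\cU_S$ is an ultrafilter.

The ultrafilters $\cU_S$ are compatible with the restriction maps $\Omega_{S'}\to\Omega_S$.
Let $M_S$ be the ultrapower of $\mathbf V$ by $\cU_S$, formed with functions from $\mathbf V$, and let
$M=\colim_S M_S$.
We have elementary embeddings $\mathbf V\to M_\emptyset\to M$, whose composition we denote by $j$.
The model $M$ need not be well-founded.
The function $(N,e)\mapsto N$ represents an element $\mathbf N\in M_\emptyset$, and $(N,e)\mapsto e(q)$ represents
an element $\delta_q$ of $j(\lambda)$.
Elements of the form $j(x)$ are called {\it standard}.

The group $\Gamma$ of order automorphisms of $\Q$ acts on $M$ by automorphisms, fixing $M_\emptyset$ pointwise and
permuting the $\delta_q$ according to their indices.
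Each $a\in M$ is fixed by the stabilizer $\Gamma_S$ of some finite $S\subset\Q$.
There is a least such $S$ \cite[\S4.5]{Je1}, which we denote by $\supp a$.

\begin{lemma}\label{model}
(a) For $\beta<\lambda$, all elements of $j(\beta)$ are standard.
In particular, sets that are finite in $M$ are finite.

(b) Every $\Gamma$-fixed element of $j(\lambda)$ is standard.

(c) Each $\delta_q$ exceeds all standard elements of $j(\lambda)$.
If $q<r$, then $g(\delta_q)<\delta_r$ for every $g\colon j(\lambda)\to j(\lambda)$ in $M_\emptyset$.

(d) For every $x\in H_\theta$ there is a $\beta<\lambda$ such that $j(x)\in\mathbf N_{j(\beta)}$.
\end{lemma}

\begin{proof}
Part (a) is the statement above about bounded functions.
For (b), let $f\colon\Omega_S\to\lambda$ represent a fixed element.
Some member of $\Gamma$ moves $S$ entirely above itself, which rules out the second alternative for $f$.
Part (c) follows from Lemma \ref{ramsey}(c) by genericity.
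For (d), genericity gives $j(x)\in\mathbf N$.
The least $\xi$ with $j(x)\in\mathbf N_\xi$ is fixed by $\Gamma$, so it is standard by (b).
\end{proof}

\subsection{An additive derived limit}

A {\it tower} is an element $F\in M_\emptyset$ that is, in the sense of $M$, an inverse system of $\F_2$-vector
spaces $F(\xi)$, $\xi<j(\lambda)$.
We allow towers and their morphisms to be defined only from some standard index onward.

Let $R^n(F)$ be the space of $\Gamma$-equivariant functions $c$ that assign to each $(n+1)$-element set
$\sigma\subset\Q$ an element $c(\sigma)$ of $F(\delta_{\min\sigma})$.
Put
\[dc(\sigma)=\sum_{q\in\sigma}c(\sigma\but\{q\}),\]
where the bonding map is applied to the term with $q=\min\sigma$.
This defines a cochain complex $R(F)$ in $\mathbf V[\mathbf G]$.
The functor $R$ is exact, since a short exact sequence of towers has termwise linear splittings in $M_\emptyset$.
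For the constant tower $\F_2$, the complex $R(\F_2)$ is $\F_2\xrightarrow{0}\F_2\xrightarrow{1}\F_2\xrightarrow{0}
\dots$, whose cohomology is $\F_2$ in degree $0$.

\begin{proposition}\label{additive}
(a) Let $F=\bigoplus_{v<j(\lambda)}F^v$ in $M_\emptyset$.
Then $\bigoplus_{\beta<\lambda}R(F^{j(\beta)})\to R(F)$ is a quasi-isomorphism.

(b) Suppose that $F$ is pro-zero in $M$, that is, for every $\xi$ some bonding map $F(\eta)\to F(\xi)$ vanishes.
Then $R(F)$ is acyclic.
\end{proposition}

\begin{proof}[Proof. (a)]
By Lemma \ref{model}(a), $F(\delta_q)$ is the ordinary direct sum of the $F^v(\delta_q)$ over all $v$, standard or
not.
An equivariant cochain is determined by any one of its values.
Hence $R(F)=\bigoplus_\beta R(F^{j(\beta)})\oplus R'$, where $R'$ consists of the cochains with values in
the nonstandard summands.
We must show that $R'$ is acyclic.

If $v$ is nonstandard, then $\supp v\ne\emptyset$ by Lemma \ref{model}(b).
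Let $m(v)=\max\supp v$.
The group $\Gamma_\sigma$ permutes the finitely many $v$ with $c(\sigma)_v\ne0$ and preserves their order, so it
fixes them.
Thus $c(\sigma)_v\ne0$ implies $m(v)\in\sigma$.

Filter $R'$ by letting its $i$th term consist of those $c$ for which $c(\sigma)_v=0$ unless at least $i$ elements
of $\sigma$ are $\le m(v)$.
This is a filtration by subcomplexes, and it is finite in each degree.
The associated graded complex is $R'$ with the differential
\[d'c(\sigma)_v=\sum_{q\in\sigma,\ q>m(v)}c(\sigma\but\{q\})_v.\]
No bonding maps occur in the nonzero terms of this sum.
It suffices to contract $(R',d')$.

Choose in $M_\emptyset$ a basis of every $F^v(\xi)$.
For a basis vector $b$ of $F^v(\delta_{\min\sigma})$, define the $b$-coefficient of $kc(\sigma)$ to be
the $b$-coefficient of $c(\sigma\cup\{r\})$, where $r\in\Q$ lies above $\sigma\cup\supp v\cup\supp b$.
By equivariance, it does not depend on $r$.
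Any finitely many nonzero coefficients of $kc(\sigma)$ occur together in a single $c(\sigma\cup\{r\})$, and
the number of nonzero coefficients of $c(\sigma\cup\{r\})$ is finite and does not depend on $r$.
So $kc(\sigma)$ is a finite sum, and $kc$ is an equivariant cochain.
(On $0$-cochains we put $k=0$.)
For large $r$, the $b$-coefficients satisfy
\[kd'c(\sigma)_b=c(\sigma)_b+\sum_{q\in\sigma,\ q>m(v)}c\big((\sigma\but\{q\})\cup\{r\}\big)_b
=c(\sigma)_b+d'kc(\sigma)_b.\]
Thus $k$ is a contraction.
\end{proof}

\begin{proof}[(b)]
By Lemma \ref{model}(c), the bonding maps $F(\delta_r)\to F(\delta_q)$, $q<r$, vanish.
So $R(F)=R(\bigoplus_v F^v)$, where $F^v(v)=F(v)$ and $F^v(\xi)=0$ for $\xi\ne v$.
For standard $v$ we have $R(F^v)=0$, and (a) applies.
\end{proof}

For a tower $F$ of cochain complexes in non-negative degrees, let $R(F)$ denote the total complex.
By the spectral sequence of a double complex, $R$ preserves quasi-isomorphisms, (a) remains valid, and $R(F)$ is
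acyclic whenever all cohomology towers of $F$ are pro-zero.

\subsection{Proof}

All spaces, maps and families of spaces below belong to $\mathbf V$.
For a pointed compact space $X$, let $C^*(X)$ be the Alexander--Spanier complex of $(X,pt)$ with coefficients in
$\F_2$.
It computes reduced \v Cech cohomology \cite{Sp}.

Let $X\in H_\theta$ have weight $\le\lambda$.
For $N\in\cN$ containing $X$, let $K_\xi(X)$ be the closure of $(X\cap N_\xi)\cup pt$.
As $\lambda$ is inaccessible, this set has cardinality $<\lambda$.
It belongs to $N$, so it is a subset of $N$.
Hence
\begin{equation}\label{interleave}
K_\xi(X)\subset N_\eta\quad\text{for some }\eta<\lambda.
\end{equation}
A pointed map $f\colon X\to Y$ that lies in $N_\xi$ sends $K_\xi(X)$ into $K_\xi(Y)$.

The function $N\mapsto\big(C^*(K_\xi(X))\big)_{\xi<\lambda}$ represents a tower of complexes.
Let $E(X)$ be the result of applying $R$ to it.
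By Lemma \ref{model}(d), $E$ is a contravariant functor.
Restricting $j(c)$ to the sets $K_{\delta_q}$ gives a natural cochain map $C^*(X)\to E(X)$.
Let $Q^n(X)$ be the cohomology of its cone, indexed so that there is a map $H^n(E(X))\to Q^n(X)$.

\begin{lemma}\label{cohomology}
On pointed compact spaces of weight $\le\lambda$, the functors $Q^n$ have the following properties.

(a) They are homotopy invariant.

(b) A pointed closed subset $A\subset X$ gives a natural exact sequence
\[\dots\to Q^n(X/A)\to Q^n(X)\to Q^n(A)\to Q^{n+1}(X/A)\to\dots\]

(c) The retractions induce an isomorphism $\bigoplus_{\beta<\lambda}Q^n(X_\beta)\simeq
Q^n(\bigvee_{\beta<\lambda}X_\beta)$.

(d) $Q^*(X)=0$ if $X$ has weight $<\lambda$, but $Q^0(L_\lambda)\ne0$ for the basepoint $0$.
\end{lemma}

\begin{proof}
The complexes $C^*$ satisfy (a)--(c), so it suffices to verify these for $E$.
By Lemma \ref{model}(d), we may assume that any given map lies in $N_\xi$.

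(a) We have $K_\xi(X\wedge I_+)=K_\xi(X)\wedge I_+$.
So the projection $X\wedge I_+\to X$ induces a quasi-isomorphism.

(b) By elementarity, $K_\xi(X/A)=K_\xi(X)/(K_\xi(X)\cap A)$.
Hence the sequence
\[C^*(K_\xi(X/A))\to C^*(K_\xi(X))\to C^*(K_\xi(X)\cap A)\]
has zero composition and an acyclic total complex.
By \eqref{interleave}, $K_\xi(A)\subset K_\xi(X)\cap A\subset K_\eta(A)$ for some $\eta$.
So the cone of $C^*(K_\xi(X)\cap A)\to C^*(K_\xi(A))$ has pro-zero cohomology.
By Proposition \ref{additive}(b), the sequence $E(X/A)\to E(X)\to E(A)$ has an acyclic total complex too.

(c) Let $X=\bigvee X_\beta$.
Then $K_\xi(X)$ is the cluster of the sets $K_\xi(X)\cap X_\beta$.
So $\bigoplus_\beta C^*(K_\xi(X)\cap X_\beta)\to C^*(K_\xi(X))$ is a quasi-isomorphism.
Once the retraction $X\to X_\beta$ lies in $N_\xi$, we have $K_\xi(X)\cap X_\beta=K_\xi(X_\beta)$.
Now Proposition \ref{additive}(a) shows that $\bigoplus_\beta E(X_\beta)\to E(X)$ is a quasi-isomorphism.

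(d) If $X$ has weight $<\lambda$, then $X$ and $C^*(X)$ have cardinality $<\lambda$.
By Lemma \ref{model}(a,d), the tower of $X$ has the value $C^*(X)$, with the trivial action of $\Gamma$, at every
$\delta_q$.
So $E(X)=C^*(X)\otimes R(\F_2)$ and $Q^*(X)=0$.

For large $\xi$, the set $K_\xi(L_\lambda)$ consists of the endpoint $\lambda$ and of a subset of some proper
initial segment.
The characteristic functions of this isolated point form a nonzero $0$-cocycle of $E(L_\lambda)$.
Since $E(L_\lambda)$ vanishes in negative degrees and $C^*(L_\lambda)$ is acyclic, $Q^0(L_\lambda)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
For an arbitrary pointed compact $X$ put $Q^n(X)=\colim Q^n(Y)$, where $Y$ runs over the directed set of Hausdorff
quotients of $X$ of weight $\le\lambda$.
This is a functor extending the previous one.
The following quotients are cofinal:
\begin{itemize}
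\item for $X\wedge I_+$, the spaces $Y\wedge I_+$;
\item for $A\subset X$ and for $X/A$, the images $B$ of $A$ in $Y$ (by the Tietze theorem) and the spaces $Y/B$;
\item for $\bigvee_i X_i$, the spaces $\bigvee_i Y_i$ in which at most $\lambda$ of the $Y_i$ are not points.
\end{itemize}
The last assertion holds because a continuous real function on a cluster is constant on all but countably many of
its members.
Since direct limits are exact and commute with direct sums, Lemma \ref{cohomology}(a,b,c) extends to all pointed
compact spaces and to all families.

The vector spaces $Q^n(X)$ lie in $\mathbf V[\mathbf G]$.
In $\mathbf V$, let $\tilde h_n(X)$ be the group of names for elements of $\Hom(Q^n(X),\F_2)$, where two names are
identified if every condition forces them to be equal.
Dualization is exact and turns direct sums into products.
Passing to names is exact by the maximal principle.
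It also preserves products indexed by sets in $\mathbf V$, since a family of names amounts to a name for a family.
Therefore
\[h_n(X,A)=\tilde h_n(X_+/A_+)\]
is a Milnor theory on $\K$, defined in $\mathbf V$.
By Lemma \ref{cohomology}(d), it vanishes on pairs of weight $<\lambda$, and $h_0(L_\lambda,\{0\})\ne0$.
\end{proof}

Our results place the consistency strength of non-uniqueness between an inaccessible cardinal and a greatly Mahlo
cardinal, but do not determine it.

\medskip\noindent{\it Question.}
Does uniqueness hold on $\K_\lambda$ when $\mathbf V=\mathbf L$ and $\lambda$ is the least inaccessible cardinal?
Is uniqueness on $\K_{\aleph_{\omega+1}}$ provable in ZFC?

\end{document}
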